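\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GH}{\Gamma\backslash\mathbb{H}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[An energy estimate for hyperbolic lattice-point counting]
{An energy estimate for the hyperbolic lattice point problem in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice points, closed geodesics, wave equation}
\subjclass[2020]{Primary 11F72; Secondary 35L05}

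\begin{abstract}
Let $\Gamma$ be a Fuchsian group of finite covolume. We give a short proof of
the radial and spatial moment bounds of Chatzakos and Petridis for the lattice
point problem in a hyperbolic conjugacy class of $\Gamma$, and of Good's bound
$O(X^{2/3})$. The normalized counting function solves a wave equation with the
radius as time, and all three results follow from one energy estimate. The proof
uses no large sieve, no Eisenstein series, no bounds for periods, and no
asymptotics of special functions in the spectral parameter.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ be a Fuchsian group of finite
covolume, cocompact or not, and let $\rho$ be the distance on the hyperbolic
plane $\HH$. In the classical lattice point problem one counts the
$\gamma\in\Gamma$ with $2\cosh\rho(\gamma z,w)\le X$. By a theorem of Selberg,
the eigenvalues of $\GH$ below $1/4$ determine this number up to an error
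$O(X^{2/3})$, see \cite[Chapter 12]{iwaniec}. Chamizo \cite{cham2} showed that
the error is $O(X^{1/2}\log X)$ on average, using his large sieve inequalities
\cite{cham1}.

Huber \cite{hub,huber} considered the count within a single conjugacy class. Let
$g\in\Gamma$ be a primitive hyperbolic element with axis $\ell$. For $\nu\ge1$,
let $\cH$ be the conjugacy class of $g^\nu$ and $\mu$ the translation length of
$g^\nu$. The counting function is
\[
N(\cH,X;z)=\#\bigl\{\gamma\in\cH:\ \sinh\bigl(\rho(z,\gamma z)/2\bigr)\le X\sinh(\mu/2)\bigr\}.
\]
Let $\lambda_j=s_j(1-s_j)$, with $1/2<s_j\le1$, be the eigenvalues of $-\Delta$ on
$\GH$ that lie below $1/4$. Choose real orthonormal eigenfunctions $u_j$, and let
$\hat u_j$ be the integral of $u_j$ over a segment of $\ell$ of length $\mu/\nu$.
The main term and the error term are
\begin{gather*}
M(\cH,X;z)=\sum_{1/2<s_j\le1}A(s_j)\hat u_ju_j(z)X^{s_j},\\
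E(\cH,X;z)=N(\cH,X;z)-M(\cH,X;z),
\end{gather*}
where
\begin{equation}\label{As}
A(s)=2^s\sin\frac{\pi s}{2}\cdot
\frac{\Gamma(\frac{s+1}{2})\Gamma(1-\frac s2)\Gamma(s-\frac12)}{\pi\,\Gamma(s+1)}
=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(\frac s2)\Gamma(1+\frac s2)}.
\end{equation}
The first expression is the one in \cite{cp}. The reflection and duplication
formulas turn it into the second.

We prove the following three theorems, in which $X\ge2$. The first is due to
Good and was reproved in \cite{cp}. We obtain it in section \ref{pointwise}.

\begin{theorem}[Good \cite{good}]\label{thm1}
For every $\Gamma$ of finite covolume, every hyperbolic class $\cH$ and every
$z\in\HH$,
\[
E(\cH,X;z)\ll_{\Gamma,\cH,z}X^{2/3}.
\]
\end{theorem}

The other two are the main results of \cite{cp}. Their proofs are in section
\ref{averaging}.

\begin{theorem}[Chatzakos--Petridis \cite{cp}]\label{thm2}
Under the same hypotheses,
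\[
\frac1X\int_X^{2X}|E(\cH,x;z)|^2\,dx\ll_{\Gamma,\cH,z}X\log^2X.
\]
\end{theorem}

\begin{theorem}[Chatzakos--Petridis \cite{cp}]\label{thm3}
If $\Gamma$ is cocompact and $m\in\{1,2\}$, then
\[
\int_{\GH}|E(\cH,X;z)|^{2m}\dvol(z)\ll_{\Gamma,\cH}X^m\log^{2m}X.
\]
\end{theorem}

All three are deduced from Proposition \ref{energy}, an energy estimate that is
uniform in the radius. For cocompact groups without the eigenvalue $1/4$, the
same proof lowers the powers of $\log X$, see Remark \ref{logs}.

\begin{remark}
For the classical problem, Cherubini \cite{cherubini} bounded the radial mean
square without the large sieve, and saved a logarithm after moving the
contribution of $\lambda=1/4$ into the main term. He integrates the pre-trace
formula, so he still needs the spectral expansion and estimates for the
Selberg--Harish-Chandra transform. For conjugacy classes, Voskou \cite{voskou}
recently proved $E(\cH,X;z)\ll X^{1/2+\epsilon}$ for almost every $z$, adapting
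the maximal estimates of Chatzakos and Dimakis \cite{cd}. His argument takes the
spectral expansion, the transform estimates and the period bounds from \cite{cp}.
\end{remark}

\begin{remark}
Several ideas used below come from earlier work. The reduction \eqref{count} and
the unfolding \eqref{unfold} are Huber's. The differential equation in Lemma
\ref{main} is an integrated form of his, and also appears in \cite{voskou}. Lax
and Phillips \cite{lp} introduced the wave equation into lattice point counting.
Kontorovich \cite{kont} used the abstract spectral theorem to recover a counting
function from its values at small times. Faure \cite{faure} showed that
normalized spherical means satisfy a wave equation up to an exponentially small
error. Smoothing over a small disc is standard, see \cite{cham2}. The use of
Cauchy--Schwarz in \eqref{bg} is the Brezis--Gallou\"et inequality \cite{bg}, and
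the splitting in section \ref{spatial} follows the proof of the Sobolev embedding
by Chemin and Xu \cite{cx}. To our knowledge, what is new is the energy estimate
for the counting function and its use in place of the period bounds and the large
sieve.
\end{remark}

\section{The counting function and its wave equation}

\subsection{Plan of proof and comparison with the large sieve method}

Write $X=\cosh r$ and regard $r$ as time. We show that $X^{-1/2}N(\cH,X;z)$ is a
wave issuing from the closed geodesic, subject to a potential that decays like
$e^{-2r}$. We average it in $r$ against a test function $f$ supported in a unit
interval. When the interval is $(0,1)$, only $O(1)$ group elements contribute at
each point, and the energy of the average is at most a constant times $\int f^2$.
Once the small eigenvalues are removed, this bound persists as the interval moves
to infinity. The theorems then follow from an elementary Sobolev inequality. The
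table shows what replaces each ingredient of \cite{cp}.

\medskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
In \cite{cp} & Here\\ \hline
Maass forms and Eisenstein series & spectral projections\\ \hline
estimates for Legendre functions & the identity \eqref{liouville}\\ \hline
bounds for sums of periods & the energy at time $0$\\ \hline
local Weyl law & Green's formula on a disc\\ \hline
three large sieve inequalities & duality, Chebyshev's inequality\\ \hline
\end{tabular}
\end{center}
\medskip

All functions are real. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the
norm and inner product of $L^2(\GH)$, and $\norm{f}_2$ for the norm of
$L^2(\mathbb{R})$. Implied constants may always depend on $\Gamma$ and $\cH$.

We assume the following basic facts, see \cite[Chapters 4 and 7]{iwaniec}. The
operator $-\Delta$ is self-adjoint and nonnegative on $L^2(\GH)$. Its domain
contains the smooth automorphic functions $G$ of compact support modulo $\Gamma$,
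and for these $\ip{-\Delta G}{G}=\norm{\nabla G}^2$. Its spectrum below $1/4$
consists of finitely many eigenvalues of finite multiplicity. Hence, on the
orthogonal complement $L^2_*$ of the $u_j$, the spectral theorem defines the
nonnegative operator
\[
B=\bigl(-\Delta-\tfrac14\bigr)^{1/2}.
\]
For an integer $n\ge0$, let $P_n$ be the spectral projection of $B$ for the
interval $[0,2^n]$. Functions in its range are smooth, by elliptic regularity.

\subsection{Test functions and the wave equation}

The centralizer of $g^\nu$ in $\Gamma$ is $\langle g\rangle$, so
$\gamma\mapsto\gamma^{-1}g^\nu\gamma$ is a bijection from
$\langle g\rangle\backslash\Gamma$ to $\cH$. The displacement formula
$\sinh(\rho(z,g^\nu z)/2)=\sinh(\mu/2)\cosh\rho(z,\ell)$, see
\cite[Theorem 7.35.1]{beardon}, gives
\begin{equation}\label{count}
N_r(z):=N(\cH,\cosh r;z)=\#\{\gamma\in\langle g\rangle\backslash\Gamma:\ \rho(\gamma z,\ell)\le r\}.
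\end{equation}
Fix $p\in\ell$. Each coset counted here has a representative with
$\rho(z,\gamma^{-1}p)\le r+\mu$. Thus $N_r$ has compact support modulo $\Gamma$.
Moreover, the points of $\Gamma p$ are uniformly separated and $p$ has finite
stabilizer, so a comparison of areas gives
\begin{equation}\label{trivial}
N_r(z)\ll e^r\qquad\text{uniformly in } z\in\HH,\ r\ge0.
\end{equation}

For a bounded function $\Phi$ of compact support in $[0,\infty)$, put
\[
S\Phi(z)=\sum_{\gamma\in\langle g\rangle\backslash\Gamma}\Phi\bigl(\rho(\gamma z,\ell)\bigr).
\]
Let $\eta$ be the signed distance from $\ell$, and $\tau$ the arc length
parameter of the nearest point of $\ell$. In these coordinates the metric is
$d\eta^2+\cosh^2\eta\,d\tau^2$, and $0\le\tau<\mu/\nu$ is a fundamental domain
for $\langle g\rangle$. For a continuous automorphic function $u$, unfolding gives
\begin{equation}\label{unfold}
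\int_{\GH}u\,S\Phi\dvol=\int_{-\infty}^{\infty}\int_0^{\mu/\nu}
u(\tau,\eta)\,\Phi(|\eta|)\cosh\eta\,d\tau\,d\eta.
\end{equation}

Now set
\[
c(r)=\cosh r,\qquad q(r)=\frac{3}{4\cosh^2r},\qquad W_r=c(r)^{-1/2}N_r.
\]
For each $r$, the set of $z$ with $\rho(\gamma z,\ell)=r$ for some $\gamma$ has
measure zero. So $W_0=0$ in $L^2(\GH)$, and $r\mapsto W_r$ is continuous in
$L^2(\GH)$ by \eqref{trivial} and dominated convergence. For a test function
$f\in C_c^\infty(0,\infty)$ define $W[f]=\int f(r)W_r\,dr$. By \eqref{count},
\[
W[f]=S\Phi_f,\qquad\text{where}\quad\Phi_f(\eta)=\int_\eta^\infty f(r)c(r)^{-1/2}\,dr.
\]
Since $\Phi_f$ is constant near $0$, the function $W[f]$ is smooth. It has compact
support modulo $\Gamma$. The next lemma is the weak form of the wave equation
$\partial_r^2W+qW=(\Delta+\frac14)W$.

\begin{lemma}\label{wave}
For $f\in C_c^\infty(0,\infty)$ we have $(\Delta+\frac14)W[f]=W[f''+qf]$.
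\end{lemma}

\begin{proof}
For any smooth $f$ we have $c^{-1}(c^{1/2}f)'=c^{-1/2}f'+\frac12c^{-3/2}c'f$.
Differentiating again, with $c''=c$ and $(c')^2=c^2-1$, we find
\begin{equation}\label{liouville}
\bigl(c^{-1}(c^{1/2}f)'\bigr)'=c^{-1/2}\bigl(f''+(q-\tfrac14)f\bigr).
\end{equation}
On functions of $\eta$ alone, $\Delta$ acts by $\Phi\mapsto c^{-1}(c\Phi')'$. It
therefore sends $\Phi_f$ to $-c^{-1}(c^{1/2}f)'$. Integrating \eqref{liouville}
from $\eta$ to $\infty$ shows that this is $\Phi_{f''+(q-1/4)f}$. Now sum over the
cosets.
\end{proof}

\subsection{The main term}

Let
\[
V_r(z)=W_r(z)-\sum_{1/2<s_j\le1}\ip{W_r}{u_j}\,u_j(z)
\]
be the projection of $W_r$ to $L^2_*$. Up to a bounded quantity, it is the
normalized error term.

\begin{lemma}\label{main}
For $r\ge1$ and $z$ in a compact set $K\subset\HH$ we have
\[
E(\cH,\cosh r;z)=(\cosh r)^{1/2}\bigl(V_r(z)+O_K(1)\bigr).
\]
\end{lemma}

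\begin{proof}
Fix $j$, and put $s=s_j$ and $w(r)=\ip{W_r}{u_j}$. Define $J$ by
\[
J(\sinh r)=c(r)^{1/2}w(r)=\ip{N_r}{u_j}.
\]
By \eqref{unfold}, $J$ is smooth, $J(0)=0$ and $J'(0)=2\hat u_j$. Pairing Lemma
\ref{wave} with $u_j$ gives $w''+(q-\frac14)w=-\lambda_jw$. By \eqref{liouville}
this means
\[
(1+x^2)J''(x)+s(1-s)J(x)=0.
\]
Solving in power series, we get
$J(x)=2\hat u_j\,x\,{}_2F_1(\frac{1-s}2,\frac s2;\frac32;-x^2)$. For fixed
$\alpha,\beta$ with $0<\beta-\alpha<1$, the connection formula
\cite[9.132.2]{gr} gives
\[
{}_2F_1(\alpha,\beta;\tfrac32;-y)
=\frac{\Gamma(\frac32)\Gamma(\beta-\alpha)}{\Gamma(\beta)\Gamma(\frac32-\alpha)}\,y^{-\alpha}
+O(y^{-\beta})\qquad(y\ge1).
\]
Hence $J(x)=A(s)\hat u_jx^s+O(x^{1-s})$, with $A(s)$ as in \eqref{As}. For
$X=\cosh r$ we have $\sinh r=X+O(X^{-1})$, and so
$\ip{N_r}{u_j}=A(s_j)\hat u_jX^{s_j}+O(X^{1/2})$. Multiply by $u_j(z)$ and sum
over the finitely many $j$.
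\end{proof}

\subsection{Estimates for the energy}

Write $V[f]=\int f(r)V_r\,dr$. This is the projection of $W[f]$ to $L^2_*$. The
projection commutes with $\Delta$, so Lemma \ref{wave} becomes
\begin{equation}\label{waveV}
V[f'']+B^2V[f]=-V[qf].
\end{equation}

\begin{proposition}\label{energy}
Uniformly for $a\ge0$ and $f\in C_c^\infty(a,a+1)$,
\[
\norm{V[f']}+\norm{BV[f]}\ll\norm{f}_2.
\]
\end{proposition}

\begin{proof}
It suffices to treat the translates $f_a(r)=f(r-a)$ of a function
$f\in C_c^\infty(0,1)$ with $\norm{f}_2=1$. Put $F(a)=V[f_a]$, so that
$F'(a)=-V[f_a']$ and $F''(a)=V[f_a'']$. We must bound the energy
\[
\cE(a)=\norm{F'(a)}^2+\ip{B^2F(a)}{F(a)}
\]
independently of $a$ and $f$.

By \eqref{trivial} we have $\norm{V_r}\le\norm{W_r}\ll e^{r/2}$, while
$q(r)\ll e^{-2r}$. Hence $\norm{V[qf_a]}\ll e^{-3a/2}$. Equation \eqref{waveV}
shows that $B^2F$ is differentiable with derivative $B^2F'$, and that
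\[
\cE'(a)=2\ip{F''+B^2F}{F'}=-2\ip{V[qf_a]}{F'}\ll e^{-3a/2}\,\cE(a)^{1/2}.
\]
The derivative of $(1+\cE)^{1/2}$ is thus $O(e^{-3a/2})$, which is integrable. It
follows that $\cE(a)\ll1+\cE(0)$.

Since $-\Delta$ is nonnegative and commutes with the projection to $L^2_*$,
\[
\cE(0)\le\norm{W[f']}^2+\norm{\nabla W[f]}^2.
\]
Let $\Psi=|f|+1$ on $[0,1]$ and $\Psi=0$ elsewhere. Clearly $|(\Phi_f)'|\le\Psi$.
Integration by parts gives
\[
\Phi_{f'}(\eta)=-f(\eta)c(\eta)^{-1/2}-\int_\eta^\infty f\,(c^{-1/2})'\,dr,
\]
and $|(c^{-1/2})'|\le1$, so $|\Phi_{f'}|\le\Psi$ as well. Therefore $|W[f']|$ and
$|\nabla W[f]|$ are both at most $S\Psi$. By \eqref{trivial} the sum $S\Psi(z)$
has $O(1)$ nonzero terms. Cauchy--Schwarz and \eqref{unfold} now give
\[
\cE(0)\ll\int_{\GH}S(\Psi^2)\dvol\ll\int_0^1\Psi^2\,d\eta\ll1.\qedhere
\]
\end{proof}

Two choices of $f$ give bounds at a single radius.

\begin{proposition}\label{fixed}
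For $r\ge1$ and $n\ge0$ we have
\[
\text{\upshape a)}\quad\norm{V_r}\ll r,\qquad\qquad
\text{\upshape b)}\quad\norm{V_r-P_nV_r}\ll2^{-n/2}.
\]
\end{proposition}

\begin{proof}
a) Let $0\le a<b\le a+1$. Take $f\in C_c^\infty(a,b)$ that increases from $0$ to
$1$ on $[a,a+\epsilon]$, decreases from $1$ to $0$ on $[b-\epsilon,b]$, and equals
$1$ in between. By continuity, $V[f']\to V_a-V_b$ as $\epsilon\to0$. Proposition
\ref{energy} gives
\begin{equation}\label{holder}
\norm{V_b-V_a}\ll(b-a)^{1/2}.
\end{equation}
Since $V_0=0$, the triangle inequality proves a).

b) Take $f\in C_c^\infty(r,r+2^{-n})$ with $f\ge0$, $\int f=1$ and
$\norm{f}_2\ll2^{n/2}$. By \eqref{holder} and Proposition \ref{energy},
\[
\norm{V_r-P_nV_r}\le\norm{V_r-V[f]}+2^{-n}\norm{BV[f]}\ll2^{-n/2}.\qedhere
\]
\end{proof}

\section{The pointwise bound}\label{pointwise}

We now pass from norms to values at a point. Cocompact and cofinite groups are
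treated together. Let $K\subset\HH$ be compact, and let $D(z,t)$ be the closed
disc of centre $z$ and radius $t$. The discs $D(z,1)$ with $z\in K$ map to $\GH$
with bounded multiplicity. So, by Cauchy--Schwarz, every $G\in L^2(\GH)$ satisfies
\begin{equation}\label{disc}
\int_{D(z,t)}|G|\dvol\ll_Kt\norm{G}\qquad(z\in K,\ 0<t\le1).
\end{equation}

\begin{lemma}\label{sobolev}
For $G\in L^2_*$ and $n\ge0$ we have
\[
\sup_K|P_nG|\ll_K\norm{G}+\sum_{k=1}^n2^k\norm{(P_k-P_{k-1})G}.
\]
\end{lemma}

\begin{proof}
By telescoping, it is enough to show that $\sup_K|G|\ll2^k\norm{G}$ whenever
$G=P_kG$. Such a $G$ is smooth and satisfies $\norm{\Delta G}\ll4^k\norm{G}$. Fix
$z\in K$, and let $h(t)$ be the mean of $G$ on the circle of radius $t\le1$ about
$z$. By Green's formula and \eqref{disc},
\[
h'(t)=\frac{1}{2\pi\sinh t}\int_{D(z,t)}\Delta G\dvol\ll4^k\norm{G}.
\]
Thus $G(z)=h(0)$ differs from the mean of $G$ on $D(z,2^{-k})$ by
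$O(2^k\norm{G})$. That mean is itself $O(2^k\norm{G})$, by \eqref{disc}.
\end{proof}

As $\norm{(P_k-P_{k-1})V_r}\le\norm{V_r-P_{k-1}V_r}$, Lemma \ref{sobolev} and
Proposition \ref{fixed} yield
\begin{equation}\label{sup}
\sup_K|P_nV_r|\ll_Kr+2^{n/2}\qquad(r\ge1,\ n\ge0).
\end{equation}

Fix $z\in\HH$ and take $K=D(z,1)$. Until the end of section \ref{radial},
constants may also depend on $z$. Let $\delta=2^{-n}$ with $n\ge3$, write
$\mathcal{A}G$ for the mean of $G$ on $D(z,\delta)$, and put $v(r)=\mathcal{A}V_r$.
By \eqref{disc},
\begin{equation}\label{mean}
|\mathcal{A}G|\ll\sup_K|P_nG|+2^n\norm{G-P_nG}\qquad(G\in L^2_*).
\end{equation}

\begin{lemma}\label{sandwich}
For $r\ge2$ we have
\[
|E(\cH,\cosh r;z)|\ll e^{r/2}\bigl(|v(r-\delta)|+|v(r+\delta)|+1\bigr)+\delta e^r.
\]
\end{lemma}

\begin{proof}
Let $z'\in D(z,\delta)$. By \eqref{count} and the triangle inequality,
\[
N_{r-\delta}(z')\le N_r(z)\le N_{r+\delta}(z').
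\]
Since the $u_j$ are smooth and $s_j\le1$, we also have
\[
M(\cH,\cosh(r\pm\delta);z')=M(\cH,\cosh r;z)+O(\delta e^r).
\]
Subtract the main terms, apply Lemma \ref{main} at $z'$, and average over $z'$.
\end{proof}

By \eqref{trivial}, the three theorems are clear for bounded $X$. From now on we
assume that $X$ is large.

\begin{proof}[Proof of Theorem \ref{thm1}]
From \eqref{mean}, \eqref{sup} and Proposition \ref{fixed} b) we get
$v(r)\ll r+\delta^{-1/2}$ for $r\ge1$. Lemma \ref{sandwich} then gives
\[
E(\cH,X;z)\ll X^{1/2}\log X+X^{1/2}\delta^{-1/2}+\delta X.
\]
Choose $n$ so that $\delta\asymp X^{-1/3}$.
\end{proof}

\section{Averaging results}\label{averaging}

\subsection{The radial average}\label{radial}

Proposition \ref{energy} involves $f$ only through $\norm{f}_2$ on its right-hand
side, so it bounds a mean square in $r$ by duality.

\begin{proof}[Proof of Theorem \ref{thm2}]
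Write $X=\cosh R$ and $a=R-\frac18$. Let $f\in C_c^\infty(a,a+1)$ with
$\norm{f}_2=1$, and put $G=V[f]$. Propositions \ref{energy} and \ref{fixed} a)
give $\norm{BG}\ll1$ and $\norm{G}\ll R$. By the spectral theorem,
\[
\sum_{k=1}^n4^k\norm{(P_k-P_{k-1})G}^2\le4\norm{BG}^2,\qquad
2^n\norm{G-P_nG}\le\norm{BG}.
\]
Hence \eqref{mean}, Lemma \ref{sobolev} and Cauchy--Schwarz in $k$ give
\begin{equation}\label{bg}
\Bigl|\int f(r)v(r)\,dr\Bigr|=|\mathcal{A}G|\ll\norm{G}+\sqrt n\,\norm{BG}\ll R+\sqrt n.
\end{equation}
Taking the supremum over $f$, we obtain $\int_a^{a+1}v(r)^2\,dr\ll R^2+n$.

Now substitute $x=\cosh r$ for $x\in[X,2X]$. Then $dx\le2X\,dr$. Since $e^{3/4}>2$
and $X$ is large, $r$ lies in $[R,R+\frac34]$, and so $r\pm\delta\in[a,a+1]$. By
Lemma \ref{sandwich},
\[
\frac1X\int_X^{2X}|E(\cH,x;z)|^2\,dx\ll X(R^2+n)+\delta^2X^2.
\]
Choose $n$ so that $\delta\asymp X^{-1/2}$. Then $R$ and $n$ are $O(\log X)$, and
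the theorem follows.
\end{proof}

\subsection{The spatial averages}\label{spatial}

Here no smoothing is needed.

\begin{proof}[Proof of Theorem \ref{thm3}]
As $\Gamma$ is cocompact, we may take $K$ to contain a fundamental domain. By
Lemma \ref{main}, it suffices to prove that $\int_{\GH}V_r^{2m}\dvol\ll r^{2m}$
for $r\ge1$. For $m=1$ this is Proposition \ref{fixed} a).

Let $m=2$. By \eqref{trivial}, the boundedness of the $u_j$, and \eqref{sup},
there is a constant $C\ge1$ such that, everywhere on $\GH$,
\[
|V_r|\le Ce^{r/2},\qquad|P_nV_r|\le C(r+2^{n/2}).
\]
Given $\alpha\ge4Cr$, let $n\ge0$ be the largest integer with
$4C\,2^{n/2}\le\alpha$. Then $|P_nV_r|\le\alpha/2$ and $2^n\asymp\alpha^2$.
Chebyshev's inequality and Proposition \ref{fixed} b) give
\[
\vol\{|V_r|>\alpha\}\le4\alpha^{-2}\norm{V_r-P_nV_r}^2\ll\alpha^{-4}.
\]
For $\alpha<4Cr$ we bound this volume by $\vol(\GH)$. Therefore
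\[
\int_{\GH}V_r^4\dvol=\int_0^{Ce^{r/2}}4\alpha^3\vol\{|V_r|>\alpha\}\,d\alpha
\ll r^4+\int_1^{Ce^{r/2}}\frac{d\alpha}{\alpha}\ll r^4.\qedhere
\]
\end{proof}

\begin{remark}\label{logs}
Suppose that $\Gamma$ is cocompact and that $1/4$ is not an eigenvalue. Then $B$
has a bounded inverse, so Proposition \ref{energy} also gives
$\norm{V[f]}\ll\norm{f}_2$. With \eqref{holder} this yields $\norm{V_r}\ll1$. We
may then replace $R$ by $1$ in \eqref{bg} and $r$ by $1$ on the right of
\eqref{sup}, and use the threshold $4C$ instead of $4Cr$ in the last proof. The
bound in Theorem \ref{thm2} becomes $X\log X$. The bounds in Theorem \ref{thm3}
become $X$ for $m=1$ and $X^2\log X$ for $m=2$.
\end{remark}

\end{document}
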